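# Celestial Mellin Amplitude in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In three spacetime dimensions, the residues of the celestial Mellin amplitude determine the OPE data of celestial conformal field theory (CCFT). In higher dimensions, the delta function from momentum conservation stands in the way of such a dictionary. In this paper, we establish the dictionary for massless scalars of arbitrary conformal weights in every dimension $D\ge4$, and for arbitrary integer helicities in $D=4$. A Mellin amplitude of one variable suffices. The coefficient of each conformal block of the full Lorentz group is an explicit finite sum of its residues. Under an analyticity condition obeyed by tree amplitudes, we prove that the block expansion converges as a distribution on the celestial sphere and reproduces the delta function. Only integer spins appear, and no shadow or light transform is performed. We also treat higher order poles and cuts, and show that a bulk Regge pole gives factorized coefficients. Massive exchange, gluons and gravitons serve as examples.

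## 1 Introduction

Celestial holography describes scattering in $D$-dimensional flat spacetime by a conformal field theory on the celestial sphere of dimension $d=D-2$. For massless particles, its correlators are obtained by Mellin transforming the scattering amplitude in each energy [1]. The basic data of a CFT are its operators and OPE coefficients, and one would like to read them off from the bulk amplitude.

For $D=3$, this was achieved by Jiang [2], who performed a second Mellin transform in the cross-ratio. For four identical scalars, he assumed a conformal block expansion and expressed its coefficients through the residues of the resulting celestial Mellin amplitude. Higher dimensions and spinning particles were left as a main open problem. The difficulty is that for $D\ge4$ the correlator is a delta function, supported where the four points lie on a circle. One proposal of [2] was to drop the delta function and regard the rest as a 1D defect correlator, but its relation to the $d$-dimensional OPE data remained unclear.

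Much has been learned about these singular correlators. Partial wave expansions of particular amplitudes were obtained in [3–5]. For massive scalar exchange in $D=4$, a block expansion in split signature was found in [6], and it contains light-ray states of imaginary spin. On the Euclidean sphere, staggered modules were found instead [7]. Most recently, Moschella, Sleight and Taronna [8] expanded scalar contact and exchange diagrams in general $d$ into scalar and light-transform blocks. Their series converge for $0<z<\bar z<1$, but on the celestial sphere the terms of the light-transform series generically do not tend to zero. It was also observed in [9] that the singularities of celestial amplitudes obstruct a normally convergent Euclidean OPE, which leaves open an expansion in distributions. Other works avoid the delta function by changing the observable, through a shadow transform [10] or by using time-ordered correlators [11].

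In this paper, we keep the delta function and show that a one-variable Mellin amplitude, of the defect type proposed in [2], determines the full $d$-dimensional block expansion. Our key formula (2.17) gives the coefficient of every block, of any spin, as a finite sum of residues. We do not assume that the expansion exists. We prove that it converges after smearing over angles, exponentially in the dimension and faster than any power in the spin. For tree amplitudes, it does so in the whole domain $|\rho|<1$ familiar from unitary CFTs. The channel we treat is the one in which [6, 8] found light-ray contributions.

Two facts about conformal blocks make this possible. The first is the closed formula (2.15) for their diagonal limit, for any $d$ and any external weights. The closed forms in [12] require two of the external weights to be equal. The second is the bound (2.19), which is uniform in dimension and spin and holds arbitrarily far below the unitarity bound.

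The plan of the paper is the following. In section 2, we derive the residue formula and prove convergence for scalars. In section 3, we include helicities in 4D. Section 4 contains examples, and section 5 concludes. The two facts about blocks are proved in appendices A and B.

## 2 Celestial Mellin amplitude in $D$ dimensions

In this section, we first reduce the celestial amplitude to a function of one variable and define its Mellin transform. We then compute the block coefficients and prove convergence. Finally, we discuss more general singularities and Regge poles.

### 2.1 Celestial amplitude

Let $d\ge2$. We parameterize the momenta of four massless scalars as $p_i=\epsilon_i\omega_i(1+x_i^2,\,2x_i,\,1-x_i^2)$ with $x_i\in\mathbb R^d$, and set $\mathsf s=-(p_1+p_2)^2$, $\mathsf t=-(p_1+p_3)^2$, $\mathsf u=-(p_1+p_4)^2$. The celestial amplitude is

$$
\mathcal G(x_i)=\prod_{i=1}^4\int_0^\infty d\omega_i\,\omega_i^{\Delta_i-1}\;A(\mathsf s,\mathsf u)\,\delta^D\Big(\sum_i p_i\Big).\tag{2.1}
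$$

The weights $\Delta_i$ may be complex, and we abbreviate

$$
\nu=\frac d2-1,\quad a=\frac{\Delta_2-\Delta_1}2,\quad b=\frac{\Delta_3-\Delta_4}2,\quad \Delta_T=\sum_i\Delta_i,\quad \alpha=\frac{\Delta_T-D}2 .
$$

For a unit vector $e$, the function to be expanded in $(12)(34)$ blocks is

$$
G(x)=|x|^{\Delta_1+\Delta_2}\lim_{x_4\to\infty}|x_4|^{2\Delta_4}\,\mathcal G(0,x,e,x_4).\tag{2.2}
$$

We write $x=x_\parallel e+x_\perp$, so that the cross-ratio is $z=x_\parallel+i|x_\perp|$.

As in [2], we take $1,3$ incoming and $2,4$ outgoing. The process $14\to23$ follows by relabeling. The process $12\to34$ is supported at real $z>1$, outside the domain of this OPE.

In the frame (2.2), the momentum-conserving delta function is

$$
2^{1-D}\,\delta(\omega_2-\omega_1-\omega_3)\,\delta(\omega_2x^2+\omega_4-\omega_3)\,\delta^d(\omega_2x-\omega_3e).
$$

The last factor contains $\omega_2^{1-d}\delta^{d-1}(x_\perp)$. The remaining constraints require $0<z<1$ and set $(\omega_1,\omega_3,\omega_4)=\omega_2\,(1-z,\;z,\;z(1-z))$, with unit Jacobian. Then

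$$
-\mathsf s=4z^2(1-z)\,\omega_2^2,\qquad \frac{\mathsf s}{\mathsf u}=\frac z{1-z}\equiv t .
$$

Trading $\omega_2$ for $S=-\mathsf s$, we obtain

$$
G=\delta^{d-1}(x_\perp)\,z^{d-1}(1-z)^{\frac d2-a-b}\,F(t),\qquad 0<z<1,\tag{2.3}
$$

where

$$
F(t)=2^{-\Delta_T}\,t\int_0^\infty dS\,S^{\alpha-1}A(-S,-S/t).\tag{2.4}
$$

As usual, this integral is defined by continuation in $\alpha$ when necessary. For a homogeneous amplitude it gives an overall distribution in $\Delta_T$, which we strip off.

### 2.2 Celestial Mellin amplitude

We define the celestial Mellin amplitude by

$$
\mathcal M(s)=\int_0^\infty dt\,t^{-1-s}F(t)=2^{-\Delta_T}\int_0^\infty dS\,dU\,S^{\alpha-s}\,U^{s-2}A(-S,-U).\tag{2.5}
$$

This is exactly the double Mellin transform in two Mandelstam variables. In $D=3$, its integrand is that of [2] multiplied by $\sqrt{1+t}$.

Following [2], we also introduce the half Mellin amplitude

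$$
\mathcal M_{\frac12}(s)=\int_0^1dt\,t^{-1-s}F(t).\tag{2.6}
$$

If (2.5) converges in a strip, then $\mathcal M$ and $\mathcal M_{\frac12}$ have the same singularities to the right of it. We state the residue formula for $\mathcal M_{\frac12}$, which exists even when there is no such strip.

We will use the radial coordinate $\rho=re^{i\theta}$ of [13],

$$
z=\frac{4\rho}{(1+\rho)^2},\qquad t=\frac{4\rho}{(1-\rho)^2}.\tag{2.7}
$$

By linearity we can consider one tower of poles at a time. So we assume that $F$ is locally integrable on $t>0$ and that, for some $0<R\le1$,

$$
F(t)=t^{\Delta_0}f(t)\ \text{ for }0<\rho<R,\qquad f\text{ holomorphic in }|\rho|<R.\tag{2.8}
$$

If $f=\sum_l f_l\,t^l$, then $\mathcal M_{\frac12}$ is meromorphic, with simple poles at $s=\Delta_0+l$ and residues $-f_l$.

For a tree amplitude with finitely many exchanges, $F$ is a finite sum of terms $t^p(1+t)^q$, so each tower has $R=1$. Until section 2.5, we take $2\Delta_0\notin\mathbb Z$.

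### 2.3 Conformal block expansion

The block $G_{\Delta,J}$ is an eigenfunction of the Casimir operator [14]

$$
\mathcal D=D_z+D_{\bar z}+\frac{2\nu z\bar z}{z-\bar z}\big[(1-z)\partial_z-(1-\bar z)\partial_{\bar z}\big],\qquad D_z=z^2(1-z)\partial_z^2-(a+b+1)z^2\partial_z-abz,\tag{2.9}
$$

with eigenvalue $c_{\Delta,J}=\frac12[\Delta(\Delta-d)+J(J+d-2)]$. Let $P_J(\theta)=C_J^{(\nu)}(\cos\theta)/C_J^{(\nu)}(1)$, which is $\cos J\theta$ for $d=2$. We normalize the block by

$$
G_{\Delta,J}=(4r)^\Delta\sum_{n\ge0}r^nB_n^{\Delta,J}(\theta),\qquad B_0^{\Delta,J}=P_J .\tag{2.10}
$$

Each $B_n^{\Delta,J}$ is a combination of the $P_j$ with $|j-J|\le n$, with coefficients rational in $\Delta$ and $\nu$; see [13] and appendix B.

For non-real $\Delta$ and integer $n$, the equation $c_{\Delta+n,j}=c_{\Delta,J}$ forces $n=0$ and $j=J$. The Casimir equation then fixes (2.10) uniquely. Appendix B shows that the coefficients are regular whenever $2\Delta\notin\mathbb Z$.

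Let $\Omega\in S^{d-1}$ be the unit vector at angle $\theta$ to $e$ whose transverse part points along $x_\perp$. Then $(r,\Omega)$ are smooth coordinates for $0<r<1$, and (2.3) becomes

$$
G=(4r)^{\Delta_0}\,\Phi(r)\,\delta_e(\Omega),\qquad \Phi(r)=\Big(\frac{1-r}{1+r}\Big)^{1-2a-2b}(1-r)^{-2\Delta_0}f(t(r)).\tag{2.11}
$$

The function $\Phi$ is holomorphic in $|r|<R$. The delta function on the sphere is

$$
\delta_e(\Omega)=\sum_{J\ge0}n_JP_J(\theta),\qquad n_J^{-1}=\int d\Omega\,P_J^2 .
$$

Explicitly, $n_J$ is the number of spherical harmonics of degree $J$ divided by the volume of $S^{d-1}$. In particular, $n_J=O(J^{d-2})$.

Only finitely many blocks with $\Delta\in\Delta_0+\mathbb N$ contribute to a given term $r^{\Delta_0+k}P_j$, and they do so in a triangular way. Hence there are unique coefficients such that, as formal series in $r$,

$$
G=\sum_{k\ge0}\sum_{J\ge0}C_{\Delta_0+k,J}\,G_{\Delta_0+k,J}.\tag{2.12}
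$$

To compute them, we use a residue version of Euclidean inversion, in the spirit of [15]. The Casimir is symmetric with respect to

$$
d\mu=d^dx\,|x|^{-2d}\,|x-e|^{2(a+b)}=(4r)^{-d}\big(1+O(r)\big)\frac{dr}r\,d\Omega .
$$

Take two series $\phi,\psi$ with exponents in $-\Delta_0+\mathbb Z$ and $\Delta_0+\mathbb Z$ respectively. Let $\langle\phi,\psi\rangle$ be the coefficient of $dr/r$ in $\int_{S^{d-1}}\phi\,\psi\,d\mu$. Total derivatives do not contribute to this coefficient, so $\mathcal D$ is symmetric for this pairing too. Since $c_{d-\Delta,J}=c_{\Delta,J}$, we get

$$
\langle G_{d-\Delta,J},G_{\Delta',J'}\rangle=n_J^{-1}\,\delta_{\Delta\Delta'}\,\delta_{JJ'},\qquad \Delta,\Delta'\in\Delta_0+\mathbb Z .\tag{2.13}
$$

Indeed, for non-real $\Delta_0$ different blocks have different eigenvalues, and the diagonal value comes from the leading terms. Real $\Delta_0$ follows by rationality.

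Now we pair (2.12) with $G_{d-\Delta,J}$. The delta function in (2.3) restricts this block to $z=\bar z$. Using $dz/z^2=dt/t^2$, we find

$$
C_{\Delta,J}=n_J\operatorname*{Res}_{t=0}\frac{dt}{t^3}\,F(t)\,g_{d-\Delta,J}(t),\qquad g_{\Delta,J}\equiv z^{-2\nu}(1-z)^{a+b+\nu}\,G_{\Delta,J}(z,z).\tag{2.14}
$$

The combination $g_{\Delta,J}$ selected by momentum conservation turns out to be simple. In appendix A, we prove that

$$
g_{\Delta,J}(t)=t^{\Delta-2\nu}\sum_{m\ge0}\frac{(\Delta-2\nu)_m}{(\Delta-\nu)_m}\,K_m(h,\bar h)\,t^m,\qquad h=\frac{\Delta+J}2,\quad \bar h=\frac{\Delta-J}2-\nu,\tag{2.15}
$$

where

$$
K_m(h,\bar h)=(-1)^m\sum_{i+j=m}\frac{(h+a)_i\,(h-b)_i}{i!\,(2h)_i}\;\frac{(\bar h-a)_j\,(\bar h+b)_j}{j!\,(2\bar h)_j}.\tag{2.16}
$$

These are the Taylor coefficients of ${}_2F_1(h+a,h-b;2h;-t)\,{}_2F_1(\bar h-a,\bar h+b;2\bar h;-t)$. They are symmetric in $h,\bar h$ by Euler's transformation.

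The replacement $\Delta\to d-\Delta$ sends $(h,\bar h)$ to $(1-\bar h,1-h)$. Inserting (2.15) into (2.14), we arrive at our key formula:

$$
\boxed{\;C_{\Delta_0+k,J}=-\,n_J\sum_{l=0}^kN_{k-l}(\Delta_0+k,J)\operatorname*{Res}_{s=\Delta_0+l}\mathcal M_{\frac12}(s)\;}\tag{2.17}
$$

with

$$
N_m(\Delta,J)=\frac{(2-\Delta)_m}{(2-\Delta+\nu)_m}\,K_m(1-h,1-\bar h).\tag{2.18}
$$

For instance,

$$
N_0=1,\qquad N_1=\frac{\Delta-2}2\Big[1-\frac{ab}{(h-1)(\bar h-1)}\Big].
$$

Since $N_0=1$, the leading pole gives $C_{\Delta_0,J}=n_Jf_0$. Thus every spin appears at the same dimension, and the twist is unbounded below. Moreover, (2.17) is triangular at fixed $J$. The scalar coefficients therefore determine all residues, and with them the coefficients of all spins.

In $D=3$ with $a=b=0$, the same pairing gives $C_\Delta=\operatorname{Res}_{t=0}dt\,t^{-2}\,G\,G_{1-\Delta}$, where $G_\Delta=t^\Delta\,{}_2F_1(\Delta,\Delta;2\Delta;-t)$. The $m$-th Taylor coefficient of $t^{\Delta-1}G_{1-\Delta}$ is

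$$
\frac{\Gamma(\Delta)^2\,\Gamma(2\Delta-1-m)}{m!\,\Gamma(\Delta-m)^2\,\Gamma(2\Delta-1)} .
$$

Setting $\Delta=\Delta_0+k$ and $m=k-l$ recovers the formula of [2].

### 2.4 Convergence

So far (2.12) is formal. The usual proof of convergence relies on positivity, which is not available here. We use instead the following bound, proved in appendix B. For every $\delta>0$ there are constants $c,K$, depending only on $d,a,b,\delta$, such that

$$
|B_n^{\Delta,J}(\theta)|\le c\,(1+n)^K\qquad\text{for all }n,J,\theta\text{ and all }\Delta\in\mathbb C\text{ with }\operatorname{dist}(2\Delta,\mathbb Z)\ge\delta .\tag{2.19}
$$

Choose $\delta\le\operatorname{dist}(2\Delta_0,\mathbb Z)$ and $0<r<R'<R$. Below, the constant $c$ may change from line to line.

We first bound the coefficients. By (2.11) and (2.13), $C_{\Delta_0+k,J}/n_J$ is the integral over $|\rho|=R'$ of

$$
\frac{d\rho}{2\pi i\rho}\,(4\rho)^{-k}\,\Phi(\rho)\sum_n\rho^nB_n^{d-\Delta_0-k,J}(0),
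$$

multiplied by a fixed function from the measure, which is holomorphic in the unit disc. So (2.19) gives

$$
|C_{\Delta_0+k,J}|\le c\,(1+J)^{d-2}\,(4R')^{-k}\max_{|\rho|=R'}|\Phi| .
$$

Next we smear the blocks with a smooth function $\chi(\Omega)$. The function $B_n^{\Delta,J}$ is orthogonal to all harmonics of degree less than $J-n$. For any $L$, the projection of $\chi$ on the remaining harmonics has $L^2$ norm at most $c\,(1+\max(J-n,0))^{-L}$. Since $1+J\le(1+n)(1+\max(J-n,0))$, the Cauchy–Schwarz inequality gives

$$
\Big|\int d\Omega\,\chi\,B_n^{\Delta,J}\Big|\le c\,(1+n)^{K+L}(1+J)^{-L}.
$$

Combining the two estimates and summing over $n$, we obtain for every $L$

$$
|C_{\Delta_0+k,J}|\sum_n\Big|(4r)^{\Delta_0+k}r^n\!\int d\Omega\,\chi\,B_n^{\Delta_0+k,J}\Big|\le c\,(4r)^{\operatorname{Re}\Delta_0}\,\frac{(r/R')^k}{(1+J)^{L}}\,\max_{|\rho|=R'}|\Phi| .\tag{2.20}
$$

Here $c$ depends only on $d,a,b,\delta,R',L$ and a Sobolev norm of $\chi$.

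The triple sum over $k,J,n$ is therefore absolutely convergent, and we may rearrange it in powers of $r$. The coefficient of each power is a distribution on the sphere. By the formal identity (2.12), it has the same harmonics as the corresponding coefficient of (2.11), so the two are equal.

We have thus proved the following statement. *Under assumption (2.8) with $2\Delta_0\notin\mathbb Z$, the expansion (2.12) with coefficients (2.17) converges to the celestial amplitude as a distribution on each sphere $0<r<R$. After smearing, the convergence is absolute and locally uniform in $r$, at the rate (2.20).*

### 2.5 Higher order poles and cuts

Because (2.20) is uniform in $\Delta_0$, we can integrate over $\Delta_0$. This removes the remaining restrictions on the poles.

First let $\Delta_0$ be arbitrary, and let $F=t^{\Delta_0}\sum_qf^{(q)}(t)\log^qt$ be a finite sum with each $f^{(q)}$ as in (2.8). The principal part of $\mathcal M_{\frac12}(\Delta_0+l+\varepsilon)$ at $\varepsilon=0$ is

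$$
\mathcal P_l(\varepsilon)=-\sum_q q!\,f_l^{(q)}\,\varepsilon^{-q-1}.
$$

We can write $F$ as the contour integral of $\sum_qq!\,\varepsilon^{-q-1}t^{\Delta_0+\varepsilon}f^{(q)}$ over a small circle on which $2(\Delta_0+\varepsilon)\notin\mathbb Z$. Applying (2.17) and (2.20) under the integral gives

$$
G=-\sum_{k,J\ge0}n_J\operatorname*{Res}_{\varepsilon=0}\;\sum_{l=0}^kN_{k-l}(\Delta_0+k+\varepsilon,J)\,\mathcal P_l(\varepsilon)\,G_{\Delta_0+k+\varepsilon,J},\tag{2.21}
$$

with the same convergence. Higher order poles thus produce $\Delta$-derivatives of blocks. When $2\Delta_0\in\mathbb Z$, even a simple pole can do so, since $N_m$ and the blocks may themselves be singular. Such terms are of the kind associated with staggered modules in [7].

Second, we can allow cuts. Suppose that

$$
F(t)=\int_{\operatorname{Re}s=s_0}\frac{ds}{2\pi i}\,\mathcal M(s)\,t^s,\qquad |\mathcal M(s)|\le c\,e^{-\varphi|\operatorname{Im}s|},
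$$

with $2s_0\notin\mathbb Z$ and $0<\varphi\le\pi$. For $F=t^s$, we have $\max_{|\rho|=R'}|\Phi|\le c\,e^{2|\operatorname{Im}s|\arcsin R'}$. Hence (2.20) is integrable against $\mathcal M$ when $R'<\sin(\varphi/2)$, and

$$
G=\sum_{k,J\ge0}n_J\int_{\operatorname{Re}s=s_0}\frac{ds}{2\pi i}\,\mathcal M(s)\,N_k(s+k,J)\,G_{s+k,J},\qquad 0<r<\sin\frac\varphi2 .\tag{2.22}
$$

No meromorphic continuation of $\mathcal M$ is needed here.

### 2.6 Regge poles

The limit $t\to0$ is the bulk Regge limit. In 4D, it was noted in [16] that a Regge pole of spin $j$ behaves at leading order as $|z|^{1-j}\delta(\theta)$. We now find its complete operator content in any dimension.

A fixed Regge pole, with $2j\notin\mathbb Z$, contributes $F=\beta\,t\,R_j(t)$. Here $\beta$ is independent of $t$, and

$$
R_j(t)=t^{-j}\,{}_2F_1(-j,-j-\nu;-2j-2\nu;-t)
$$

solves the bulk Gegenbauer equation in $1+2\mathsf t/\mathsf s$, with eigenvalue $j(j+2\nu+1)$.

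We use the Burchnall–Chaundy product formula [17],

$$
{}_2F_1(A,B;C;x)\,{}_2F_1(A',B';C';x)=\sum_{i\ge0}\gamma_i\,x^i\,{}_2F_1(A+A'+i,B+B'+i;C+C'+2i;x),
$$

$$
\gamma_i=\frac{(C)_i(A+A')_i(B+B')_i}{i!\,(C')_i\,(C+C'+i-1)_i}\;{}_3F_2\Big({-i,\,C+C'+i-1,\,A\atop A+A',\,C};1\Big)\,{}_3F_2\Big({-i,\,C+C'+i-1,\,B\atop B+B',\,C};1\Big).
$$

Let $\Delta=1-j+n$ and $\sigma=2-\Delta+\nu$. Applying this formula to the generating function of $K_m(1-h,1-\bar h)$ turns (2.15) into

$$
g_{d-\Delta,J}=\Big(\frac{1+t}{t^2}\Big)^{\nu}\sum_{i\ge0}(-1)^i\,\gamma_i\,\frac{(2-\Delta)_i}{(\sigma)_i}\,R_{-\sigma-\nu-i}(t).
$$

The Gegenbauer operator is symmetric for the measure $((1+t)/t^2)^\nu\,dt/t^2$. So only the term with the same eigenvalue as $R_j$ contributes to (2.14). This is the term $i=n$, for which the residue equals one. Therefore

$$
C_{1-j+n,J}=\beta\,n_J\,\frac{(-1)^n\,(2-\Delta)_n\,(\sigma)_n\,(2-2h)_n}{n!\,(2-2\bar h)_n\,(2\sigma+n-1)_n}\;H_n(a)\,H_n(-b),\tag{2.23}
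$$

where

$$
H_n(a)={}_3F_2(-n,\;2\sigma+n-1,\;1-h+a;\;\sigma,\;2-2h;\;1)
$$

is a continuous Hahn polynomial. Apart from $\beta$, the dependence on the pairs $(12)$ and $(34)$ factorizes, as it should for a product of two OPE coefficients. By Watson's theorem, $H_n(0)=0$ for odd $n$. So if $\Delta_1=\Delta_2$ or $\Delta_3=\Delta_4$, only the dimensions $1-j+2\mathbb N$ occur.

## 3 Spinning particles in 4D

In this section, we set $D=4$ and allow arbitrary integer helicities $J_i$, counted as if all particles were outgoing. The external weights are $h_i=\frac12(\Delta_i+J_i)$ and $\bar h_i=\frac12(\Delta_i-J_i)$. We now define

$$
a=h_2-h_1,\qquad b=h_3-h_4,\qquad \bar a=\bar h_2-\bar h_1,\qquad \bar b=\bar h_3-\bar h_4 .
$$

With $z$ the complex coordinate of $x$, the blocks are

$$
G_{\Delta,J}=k_h^{a,b}(z)\,k_{\bar h}^{\bar a,\bar b}(\bar z),\qquad k_h^{a,b}(z)=z^h\,{}_2F_1(h+a,h+b;2h;z),\qquad J=h-\bar h\in\mathbb Z .\tag{3.1}
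$$

In (2.2), the powers of $|x|$ and $|x_4|$ are replaced by $z^{h_1+h_2}\bar z^{\bar h_1+\bar h_2}$ and $x_4^{2h_4}\bar x_4^{2\bar h_4}$. On the positive real axis nothing changes. Thus (2.3) and (2.4) hold with $a+b$ replaced by $\frac12(a+b+\bar a+\bar b)$, where $A$ is the helicity amplitude evaluated in this frame.

The two Casimirs $D_z$ and $D_{\bar z}$, the latter with barred parameters, are symmetric for the measure $d^2x\,|z|^{-4}(1-z)^{a+b}(1-\bar z)^{\bar a+\bar b}$. For non-real $\Delta_0$, their eigenvalues distinguish the blocks. As in (2.13), the dual of (3.1) is then $\frac1{2\pi}k_{1-h}^{a,b}\,k_{1-\bar h}^{\bar a,\bar b}$. On the diagonal, we use Pfaff's transformation:

$$
k_h^{a,b}=(1+t)^a\,t^h\,{}_2F_1(h+a,h-b;2h;-t)=(1+t)^b\,t^h\,{}_2F_1(h-a,h+b;2h;-t).\tag{3.2}
$$

We take the first form for the holomorphic factor and the second for the antiholomorphic one. The powers of $1+t$ in the pairing then combine into $(1+t)^\kappa$, where

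$$
\kappa=\tfrac12(a-\bar a-b+\bar b)=\tfrac12(J_2+J_4-J_1-J_3).
$$

We therefore define the spinning Mellin amplitude by replacing $F$ with $(1+t)^\kappa F$ in (2.5) and (2.6).

With this definition, **formulae (2.17), (2.21) and (2.22) hold with $J\in\mathbb Z$, $n_J=1/2\pi$ and**

$$
N_m(\Delta,J)=(-1)^m\sum_{i+j=m}\frac{(1-h+a)_i\,(1-h-b)_i}{i!\,(2-2h)_i}\;\frac{(1-\bar h-\bar a)_j\,(1-\bar h+\bar b)_j}{j!\,(2-2\bar h)_j}.\tag{3.3}
$$

The proof of convergence is unchanged. At relative order $r^n$, the block (3.1) contains only the modes $e^{ij\theta}$ with $|j-J|\le n$. The bound (2.19) follows by applying the last paragraph of appendix B to each factor.

## 4 Examples

### 4.1 Massive exchange

Consider the model studied in [2, 3], now in $D$ dimensions and with unequal weights:

$$
A=\frac{g^2}{m^2-\mathsf s}+\frac{g^2}{m^2-\mathsf t-i0}+\frac{g^2}{m^2-\mathsf u}.
$$

For $0<\operatorname{Re}\alpha<1$, the integral (2.4) gives

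$$
F=\mathcal N\,t\,\big[1+t^\alpha+e^{i\pi\alpha}z^\alpha\big],\qquad \mathcal N=\frac{\pi g^2m^{2\alpha-2}}{2^{\Delta_T}\sin\pi\alpha}.
$$

Take $2\alpha\notin\mathbb Z$. The last two terms form a tower with $\Delta_0=1+\alpha$. For $t^\alpha$ we use (2.17). For $z^\alpha$ it is quicker to insert the $z$-expansion (A.5) into (2.14). The result is

$$
C_{1+\alpha+k,J}=\mathcal N\,n_J\Big[N_k+(-1)^ke^{i\pi\alpha}\,N_k\big|_{b\to-b}\Big],\qquad N_k\equiv N_k(1+\alpha+k,J).\tag{4.1}
$$

For $b=0$, the factor $1+(-1)^ke^{i\pi\alpha}$ found in 3D [2] thus persists for every dimension and spin.

The first term has $\Delta_0=1$ and a single pole. By (2.21), it contributes

$$
\mathcal N\sum_{k,J\ge0}n_J\operatorname*{Res}_{\varepsilon=0}\frac1\varepsilon\,N_k(1+k+\varepsilon,J)\,G_{1+k+\varepsilon,J}.\tag{4.2}
$$

Both towers converge for $0<r<1$.

### 4.2 Gluons and gravitons

In $D=4$, take $J_1=J_3=-\ell$ and $J_2=J_4=\ell$, so that $\kappa=2\ell$. The color-ordered gluon amplitude ($\ell=1$) is proportional to $\mathsf t^2/(\mathsf{su})$. The graviton amplitude ($\ell=2$) is proportional to $\mathsf t^3/(\mathsf{su})$. After stripping off the couplings and the distribution in $\Delta_T$, we find

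$$
(1+t)^\kappa F=(1+t)^4\quad\text{(gluons)},\qquad (1+t)^\kappa F=t^{-1}(1+t)^7\quad\text{(gravitons)}.
$$

The half Mellin amplitudes are rational, with five and eight poles respectively. For gravitons, the full expansion is

$$
G=\frac1{2\pi}\sum_{k\ge0}\sum_{J\in\mathbb Z}\operatorname*{Res}_{\varepsilon=0}\frac1\varepsilon\sum_{l=0}^{\min(k,7)}\binom7l\,N_{k-l}(k-1+\varepsilon,J)\,G_{k-1+\varepsilon,J}.\tag{4.3}
$$

For gluons, one replaces $7$ by $4$ and $k-1+\varepsilon$ by $k+\varepsilon$. Both series converge for $0<r<1$.

## 5 Conclusion

We have extended the dictionary between Mellin residues and OPE data from identical scalars in 3D to scalars of arbitrary weights in any dimension, and to integer helicities in 4D. The delta function does not prevent a convergent block expansion. It is built up by an infinite sum over integer spins, whose coefficients are all fixed by one function of one variable through (2.17).

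Several questions remain. We have not treated spinning particles for $D>4$, which requires the diagonal limit of spinning blocks. We have also not addressed higher points, where the support of the correlator is more complicated. Finally, (2.17) is linear and invertible, so dispersion relations for $A$ become linear relations among OPE data. It would be interesting to use them to express bulk unitarity in CCFT.

## A A proof of the formula for diagonal blocks

In this appendix, we prove (2.15). We use an operator that lowers $d$ by two. It is known from the theory of orthogonal polynomials in two variables [18], and related operators appear in [14]. The point is that on the diagonal it acts on $g_{\Delta,J}$ as a plain derivative.

Let $y=1/z$, $\bar y=1/\bar z$, $v=y-\bar y$, and

$$
p=y(y-1),\qquad q=(2a+2)y-(1+a-b),\qquad w=y^{a-b}(y-1)^{a+b}.
$$

A bar denotes the same object in the variable $\bar y$. Define

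$$
L=p\,\partial^2+q\,\partial=w^{-1}\partial\,wp\,\partial,\qquad L_-=L-\bar L,\qquad Y=\frac{p\,\partial-\bar p\,\bar\partial}v .
$$

For $G_{\Delta,J}=(y\bar y)^a\psi$, the Casimir equation becomes

$$
\mathcal H_\nu\psi=\big[(h-\tfrac12)^2+(\bar h-\tfrac12)^2\big]\psi,\qquad \mathcal H_\nu=L+\bar L+2\nu Y+(a+\tfrac12+\nu)^2+(a+\tfrac12)^2 .\tag{A.1}
$$

The operator $\mathcal H_\nu$ is symmetric for the weight $w\bar w\,v^{2\nu}$.

Using $\bar p=p-p'v+v^2$ and $\bar q=q-q'v$, direct differentiation gives

$$
[L_-,Y]=\Big(1-\frac{p+\bar p}{v^2}\Big)L_-,\qquad v\,\mathcal H_{\nu+1}\,v^{-1}=\mathcal H_\nu+2\nu\Big(1-\frac{p+\bar p}{v^2}\Big).
$$

Together these imply $v^{-1}L_-\mathcal H_\nu=\mathcal H_{\nu+1}v^{-1}L_-$. Taking the formal adjoint, we get $\mathcal H_\nu E=E\,\mathcal H_{\nu+1}$, where

$$
E=v^{-2\nu}L_-\,v^{2\nu+1}=vL_-+(2\nu+1)\big[2p\,\partial+2\bar p\,\bar\partial+2\nu(y+\bar y-1)+q+\bar q\big].\tag{A.2}
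$$

This operator has polynomial coefficients and is symmetric under $y\leftrightarrow\bar y$. It therefore preserves the class of series in $r$ whose coefficients are polynomials in $\cos\theta$.

Let $\psi^{(\nu)}$ denote the block at fixed $h,\bar h$, so that $\Delta=h+\bar h+\nu$ and $J=h-\bar h-\nu$. For non-real $\Delta$, the uniqueness noted below (2.10) shows that $E\psi^{(\nu+1)}$ is a multiple of $\psi^{(\nu)}$.

On the diagonal, the first term of (A.2) vanishes, and

$$
(E\psi)(y,y)=\frac{2(2\nu+1)}{w\,p^\nu}\,\frac d{dy}\big[w\,p^{\nu+1}\psi(y,y)\big].\tag{A.3}
$$

Now $w\,p^\nu\psi^{(\nu)}(y,y)$ is precisely the function $g^{(\nu)}$ defined in (2.14). Hence $dg^{(\nu+1)}/dy$ is a multiple of $g^{(\nu)}$.

Write $g^{(\nu)}=\sum_mc_m^{(\nu)}\,t^{h+\bar h-\nu+m}$ with $c_0^{(\nu)}=1$. Since $t=1/(y-1)$, differentiating and comparing leading terms gives

$$
c_m^{(\nu)}=\frac{h+\bar h-\nu-1+m}{h+\bar h-\nu-1}\,c_m^{(\nu+1)},\qquad\text{so that}\qquad c_m^{(\nu)}=\frac{(h+\bar h-\nu)_m}{(h+\bar h)_m}\,c_m^{(0)}\quad(\nu\in\mathbb N).\tag{A.4}
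$$

For $\nu=0$, the block is the symmetrized product $k_h^{a,b}k_{\bar h}^{a,b}$, so $g^{(0)}=(1-z)^{a+b}\,k_h^{a,b}(z)\,k_{\bar h}^{a,b}(z)$. By (3.2), $c_m^{(0)}=K_m(h,\bar h)$. This proves (2.15) for all even $d$.

At fixed $m$ and $J$, the coefficients on both sides of (2.15) are rational in $\nu$ and $\Delta$. They agree for infinitely many $\nu$ and all non-real $\Delta$. So they agree identically, and (2.15) holds for odd $d$ as well.

Since $z=1/y$, the same argument applies to the expansion in $z$. Starting from $g^{(0)}=k_h^{a,b}\,k_{\bar h}^{-a,-b}$, it gives

$$
g_{\Delta,J}=z^{\Delta-2\nu}\sum_{m\ge0}\frac{(\Delta-2\nu)_m}{(\Delta-\nu)_m}\,K_m(h,\bar h)\big|_{b\to-b}\,(-z)^m .\tag{A.5}
$$

## B A proof of the uniform bound on blocks

In this appendix, we prove (2.19). The idea is to replace the Casimir equation by a first order system, in which $\Delta$ and $J$ enter only the diagonal of a constant matrix. Opdam used this system to bound the regular solutions [20]. We apply it to the series solution.

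**The first order system.** Write $\rho=e^{-u_1}$, $\bar\rho=e^{-u_2}$ and $r=e^{-\tau}$. Then $u=\tau\eta-i\theta\zeta$, with $\eta=(1,1)$ and $\zeta=(1,-1)$. Since $y=\cosh^2(u_1/2)$, the operator (A.1) takes the $BC_2$ form [19]

$$
\mathcal H_\nu=\partial_{u_1}^2+\partial_{u_2}^2+\sum_{\gamma>0}k_\gamma\coth\frac{\gamma\cdot u}2\;\partial_\gamma+\varrho^2,\qquad \varrho=\frac12\sum_{\gamma>0}k_\gamma\,\gamma=\big(a+\tfrac12+\nu,\;a+\tfrac12\big).\tag{B.1}
$$

The positive roots are $e_i$, $2e_i$ and $e_1\pm e_2$, with $k_\gamma=2b$, $a-b+\frac12$ and $\nu$ respectively.

The order $r^0$ part of (B.1) is diagonal on the functions $r^EP_j$. For $m\ge1$, the order $r^m$ part is a combination of $r\partial_r$ and $\cos m\theta\;r\partial_r+\sin m\theta\;\partial_\theta$, which changes $j$ by at most $m$. The order $r^m$ part of the factor $|1+\rho|^{4a}$ in $(y\bar y)^a=(4r)^{-2a}|1+\rho|^{4a}$ has the same property. This gives the structure stated below (2.10).

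Let $W$ be the Weyl group, of order 8, generated by the reflections $s_\gamma$. The trigonometric Knizhnik–Zamolodchikov system for a vector $(\Psi_w)_{w\in W}$ is

$$
\partial_\xi\Psi_w=(\lambda+\varrho)\cdot w\xi\;\Psi_w-\sum_{\gamma>0}\frac{k_\gamma\;\gamma\cdot w\xi}{1-e^{-\gamma\cdot wu}}\,\big(\Psi_w-\Psi_{s_\gamma w}\big).\tag{B.2}
$$

We use two standard facts [20], valid for all complex $k_\gamma$ and $\lambda$:

1. The connection defined by (B.2) is flat.
2. For any solution, $\psi=\sum_w\Psi_w$ satisfies $\mathcal H_\nu\psi=\lambda^2\psi$.

We choose $\lambda=(\frac12-h,\frac12-\bar h)$, to match (A.1).

**The radial equation.** For $\xi=\eta$, the roots with $\gamma\cdot w\eta=0$ drop out. These are the only terms that are singular at $\theta=0,\pi$. Every other denominator expands as a geometric series in one of $\rho,\bar\rho,\rho^2,\bar\rho^2,\rho\bar\rho$. Therefore

$$
\partial_\tau\Psi=\Big(\Lambda+\sum_{m\ge1}r^mV_m(\theta)\Big)\Psi,\qquad \|V_m(\theta)\|\le c,\tag{B.3}
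$$

with $c$ independent of $m,\theta,\Delta,J$.

As $r\to0$, the factor $(1-e^{-\gamma\cdot wu})^{-1}$ tends to $1$ if $\gamma\cdot w\eta>0$, and to $0$ if $\gamma\cdot w\eta<0$. So $\Lambda_{ww}=\lambda\cdot w\eta-\varrho\cdot\eta$. The off-diagonal entries of $\Lambda$ are independent of $\lambda$. They couple $w$ to $s_\gamma w$ only when $\gamma\cdot w\eta>0$, which strictly lowers $(2,1)\cdot w\eta$. Thus $\Lambda$ is triangular. Any vector supported on the top components $w\in\{1,s_\zeta\}$ is an eigenvector, with eigenvalue $-\Delta-2a$.

We look for a solution $\Psi=(4r)^{\Delta+2a}\sum_nr^n\Psi^{(n)}(\theta)$ starting from

$$
\Psi^{(0)}_1=\tfrac12(P_J+Q_J),\qquad \Psi^{(0)}_{s_\zeta}=\tfrac12(P_J-Q_J),\qquad Q_J=-\frac{i\,\partial_\theta P_J}{J+2\nu},
$$

with $Q_0=0$ and all other components zero. We have $|P_J|\le1$. Bernstein's inequality for trigonometric polynomials gives $|\partial_\theta P_J|\le J$, and so $|Q_J|\le1$.

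Equation (B.3) is now the recursion

$$
(\Lambda+\Delta+2a+n)\,\Psi^{(n)}=-\sum_{m=1}^nV_m\,\Psi^{(n-m)}.\tag{B.4}
$$

The diagonal entries on the left are

$$
n,\qquad n+\Delta+J-1,\qquad n+\Delta-J-d+1,\qquad n+2\Delta-d .
$$

Let $\mu_n$ be their smallest modulus. Our hypothesis gives $\mu_n\ge\min(1,\delta/2)$ for $n\ge1$. By triangularity, the inverse matrix has norm at most $c/\mu_n$.

Hence $S_n=\sum_{i\le n}\sup_\theta\|\Psi^{(i)}\|$ obeys $S_n\le(1+c/\mu_n)\,S_{n-1}$. Each of the four diagonal entries moves in unit steps with $n$ and stays away from zero. It follows that $\sum_{i=1}^n\mu_i^{-1}\le c\log(2+n)$, uniformly in $\Delta$ and $J$. We conclude that

$$
S_n\le c\,(1+n)^K .\tag{B.5}
$$

In particular, the series converges for $r<1$.

**The angular equation.** It remains to check (B.2) for $\xi=\zeta$, where $\partial_\zeta=i\partial_\theta$. At leading order in $r$, the component $w=1$ reads

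$$
i\partial_\theta\Psi^{(0)}_1=-J\,\Psi^{(0)}_1-\nu\,(1+i\cot\theta)\big(\Psi^{(0)}_1-\Psi^{(0)}_{s_\zeta}\big).
$$

Its odd part is the definition of $Q_J$, and its even part is the Gegenbauer equation for $P_J$. The component $w=s_\zeta$ is the mirror image under $\theta\to-\theta$. The other components couple to these two only through roots with $\gamma\cdot w\eta<0$, so they are satisfied trivially at leading order.

By flatness, the difference of the two sides of the angular equation again solves (B.3). Its leading coefficient vanishes, so by (B.4) it vanishes identically.

Thus $\sum_w\Psi_w$ solves (A.1) with leading term $(4r)^{\Delta+2a}P_J$. Its coefficients are even trigonometric polynomials, because the construction is invariant under $\theta\to-\theta$ combined with $w\to ws_\zeta$. By uniqueness for non-real $\Delta$, and then by rationality, it equals $(y\bar y)^{-a}G_{\Delta,J}$. The Taylor coefficients of $|1+\rho|^{4a}$ grow at most polynomially, so (B.5) proves (2.19).

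**Rank one.** For $k_h^{a,b}$ we use the same argument with a single variable $u_1$, the roots $e_1,2e_1$, and $\lambda=\frac12-h$. There is no angular equation. We start from $\Psi^{(0)}=(1,0)$, and the diagonal entries in the recursion are $n$ and $n+2h-1$. So the Taylor coefficients of $(4\rho)^{-h}k_h^{a,b}$ in $\rho$ are bounded by $c\,(1+n)^K$, uniformly for $\operatorname{dist}(2h,\mathbb Z)\ge\delta/2$. This is the bound used in section 3.
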